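\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Central Limit Theorems via integration by parts]{Central Limit Theorems for lattice counting\\ via integration by parts}
\author{Claude}
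\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Central Limit Theorem of Bj\"orklund and Gorodnik for the number of points of a random lattice in a domain defined by a product of linear forms. The theorem was announced in dimensions $d\ge4$ and later proved for $d\ge 9$. The present proof works for all $d\ge3$. It rests on the mean value formulas of Siegel and Rogers and on the mixing, without any rate, of a unipotent flow. The same method gives the companion theorems on spiralling and on weighted Diophantine approximation.
\end{abstract}

\maketitle

\section{Introduction}

Choose $\Lambda$ at random from the space $\cL_d$ of unimodular lattices in $\R^d$, $d\ge3$, according to the $\SL_d(\R)$-invariant probability measure $\lambda_d$, and count its nonzero points in a growing family of bounded sets $\Omega_T$. The expected count is $\vol(\Omega_T)$, and Schmidt \cite{Sch2} proved that the discrepancy is almost surely $O(\vol(\Omega_T)^{1/2+\eps})$. Sums of independent random variables fluctuate on the same scale, so it is natural to look for a Central Limit Theorem (CLT).

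Bj\"orklund and Gorodnik \cite{BG1} announced such a theorem for domains defined by products of $d\ge4$ linear forms, together with results on spiralling and on weighted Diophantine approximation. They proved the last of these in \cite{BG2}, and the first two in \cite{BG4}, where the argument turned out to need $d\ge9$. Their proofs smooth and truncate the counting function, and then bound its cumulants of every order by means of effective multiple mixing \cite{BEG,BG3}. Later work such as \cite{Das,ADG} follows the same route. For certain domains tiled by a one-parameter group there is also the martingale approach of Dolgopyat, Fayad and Vinogradov \cite{DFV}, which builds on work of Le Borgne \cite{LB}.

The purpose of this note is to prove all three theorems of \cite{BG1} by a shorter argument, which uses no multiple mixing, no rate of mixing and no moments beyond the second. It covers every $d\ge3$. As far as we know, the theorem on products of linear forms had not been proved for $3\le d\le8$.

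The idea is as follows. Sweep through the domain along a diagonal one-parameter group, and let $S$ be the normalized discrepancy of the part swept so far. Under a suitable shear, the part now being added oscillates exponentially faster than the earlier parts. At the scale of these oscillations, the increment of $S$ is a derivative along the shear, while $S$ itself is almost invariant. One integration by parts and the ergodic theorem then show that the characteristic function of $S$ asymptotically solves the Gaussian differential equation. A domain of higher rank is treated one direction at a time.

Several of these ideas have precedents. Using a CLT in one direction to supply the law of large numbers needed in the next is Voln\'y's device for fields of martingale differences \cite{Vo}. Our integration by parts takes the place of Gordin's martingale approximation \cite{Go}. Differential equations for characteristic functions appear in the Stein--Tikhomirov method \cite{Ti}, and integration by parts is used to prove normal approximation in \cite{NP}.

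\section{Main results}

We write $\cN(\sigma)$ for the centred normal law of variance $\sigma$, and $\Rightarrow$ for convergence in distribution.

\subsection{Products of linear forms}

Let $L_1,\dots,L_d$ be linearly independent linear forms on $\R^d$, and let $I\subset(0,\infty)$ be a nonempty bounded open interval. Put
\[
\Omega_T=\{x\in\R^d:\ L_1(x)\cdots L_d(x)\in I,\ \ |L_i(x)|<T\text{ for all }i\}
\]
and
\[
\sigma_I=\sum_{\substack{p,q\ge1\\ \gcd(p,q)=1}}\frac{|p^{-d}I\cap q^{-d}I|}{|I|}\in[1,\infty).
\]

\begin{theorem}[CLT for lattice counting]\label{th:main}
Let $d\ge3$. Set $\sigma=\sigma_I$ if $d$ is odd and $\sigma=2\sigma_I$ if $d$ is even. Then for every $\xi\in\R$,
\[
\lim_{T\to\infty}\lambda_d\left(\left\{\Lambda:\ \frac{|\Lambda\cap\Omega_T|-\vol(\Omega_T)}{\vol(\Omega_T)^{1/2}}<\xi\right\}\right)=\frac1{\sqrt{2\pi\sigma}}\int_{-\infty}^\xi e^{-s^2/(2\sigma)}\,ds .
\]
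\end{theorem}

\subsection{Spiralling}

The next result also records the directions of the lattice points, a question raised by the work of Athreya, Ghosh and Tseng \cite{AGT}. Let $k\ge2$ and let $(L_1,\dots,L_k):\R^d\to\R^{d_1}\times\dots\times\R^{d_k}$ be a linear isomorphism. Give $\bS=\prod_iS^{d_i-1}$ its uniform probability measure, also written $\vol$. Put
\[
N(x)=\prod_{i=1}^k\|L_i(x)\|^{d_i},\qquad \omega(x)=\Big(\frac{L_i(x)}{\|L_i(x)\|}\Big)_{i\le k}\in\bS,
\]
and for $D\subset\bS$ let
\[
\Omega_T(D)=\{x\in\R^d:\ N(x)\in I,\ \ \omega(x)\in D,\ \ \|L_i(x)\|<T\text{ for all }i\}.
\]

\begin{theorem}[CLT for spiralling]\label{th:spiral}
Let $d\ge3$ and let $D\subset\bS$ be a Borel set of positive measure. Then, with respect to $\lambda_d$, as $T\to\infty$,
\[
\frac{|\Lambda\cap\Omega_T(D)|-\vol(D)\vol(\Omega_T(\bS))}{\vol(\Omega_T(\bS))^{1/2}}\ \Rightarrow\ \cN\big(\sigma_I\,(\vol(D)+\vol(D\cap-D))\big).
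\]
\end{theorem}

No regularity of the boundary of $D$ is required.

\subsection{Diophantine approximation}

Let $w_1,\dots,w_d>0$ have sum $1$, let $c_1,\dots,c_d>0$, and put $C=2^dc_1\cdots c_d$. For $x\in[0,1]^d$, let $N_T(x)$ be the number of $(p,q)\in\Z^d\times\Z$ with $1\le q<T$ and $|x_i-p_i/q|<c_iq^{-1-w_i}$ for all $i$.

\begin{theorem}[CLT for Diophantine approximation]\label{th:dioph}
Let $d\ge2$. Then, with respect to Lebesgue measure on $[0,1]^d$, as $T\to\infty$,
\[
\frac{N_T-C\log T}{(\log T)^{1/2}}\ \Rightarrow\ \cN\Big(C\Big(\frac{2\zeta(d)}{\zeta(d+1)}-1\Big)\Big).
\]
\end{theorem}

This variance agrees with \cite[Theorem 1.2]{BG2}, where both signs of $q$ are counted. (The constant displayed in Theorem 1.1 of the arXiv version of that paper is twice as large.)

Section \ref{sec:proofs} contains the complete proof of Theorems \ref{th:main} and \ref{th:spiral}. Section \ref{sec:dioph} is needed only for Theorem \ref{th:dioph}.

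\section{Ingredients and proofs for random lattices}\label{sec:proofs}

From now on $n$ runs through an arbitrary sequence of real numbers $n\ge1$ tending to infinity. In the applications $n=\log T$. All $L^2$ spaces are real. We use the standard fact that
\begin{equation}\label{eq:ui}
Z_n\Rightarrow Z\ \text{ and }\ \E Z_n^2\to\E Z^2<\infty\quad\text{imply that $(Z_n^2)$ is uniformly integrable.}
\end{equation}

\subsection{Siegel transforms}

For a function $f$ on $\R^d$, let $\widehat f(\Lambda)=\sum_{v\in\Lambda\setminus\{0\}}f(v)$. We quote three classical results, valid for $d\ge3$, with expectations taken with respect to $\lambda_d$.

\begin{itemize}
\item \emph{Siegel} \cite{Si}. If $f\in L^1(\R^d)$, then $\E\widehat f=\int f$.
\item \emph{Rogers} \cite{Ro}. If $f,g$ are bounded Borel functions of bounded support, then
\[
\Cov(\widehat f,\widehat g)=\cR(f,g):=\sum_{\substack{p\in\Z\setminus\{0\},\ q\ge1\\ \gcd(p,q)=1}}\int_{\R^d}f(px)g(qx)\,dx .
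\]
\item \emph{Howe--Moore} \cite{HM}. If $u\in\SL_d(\R)$ is unipotent and $u\ne1$, then $\Lambda\mapsto u\Lambda$ is a mixing transformation of $(\cL_d,\lambda_d)$.
\end{itemize}

By Cauchy--Schwarz, $|\cR(f,g)|\le2\zeta(d/2)^2\|f\|_2\|g\|_2$. Hence $\Theta f=\widehat f-\int f$ extends to a bounded operator $\Theta:L^2(\R^d)\to L^2(\cL_d)$, whose values have mean zero, and
\[
\E[\Theta f\,\Theta g]=\cR(f,g),\qquad \Theta(f\circ\gamma)=(\Theta f)\circ\gamma\quad\text{for }\gamma\in\SL_d(\R).
\]
If $f\in C_c^\infty(\R^d)$, then $\Theta f$ is smooth and can be differentiated term by term, since the sum defining $\widehat f$ is locally finite.

\subsection{Integration by parts}

Given a measure-preserving flow $(u_r)$ on a probability space, we write $XF=\frac{d}{dr}F\circ u_r|_{r=0}$ for functions $F$ that are $C^1$ along its orbits.

\begin{proposition}[Criterion for normality]\label{pr:crit}
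On a fixed probability space, let $S_n:[\theta_0,\theta_1]\to L^2$ be $C^1$ paths with $S_n(\theta_0)=0$ and $\E S_n(\theta_1)^2\to\sigma$. Suppose that for each $n$ and $\theta$ there are a measure-preserving flow $(u_r)$ and functions $G,W$, all depending on $n$ and $\theta$, such that $G$ and $S_n(\theta)$ are $C^1$ along the orbits and
\begin{equation}\label{eq:key}
S_n'(\theta)=\sqrt n\,XG,\qquad XS_n(\theta)=W/\sqrt n .
\end{equation}
Suppose also that:
\begin{itemize}
\item[(a)] $G$ and $W$ are bounded in $L^2$, uniformly in $n$ and $\theta$;
\item[(b)] for each fixed $\theta>\theta_0$, the functions $G^2$ are uniformly integrable, and as $n\to\infty$ the finite-dimensional distributions of $(G\circ u_r,W\circ u_r)_{r\in\Z}$ converge to those of an ergodic stationary process $(G_r,W_r)_{r\in\Z}$.
\end{itemize}
Then $S_n(\theta_1)\Rightarrow\cN(\sigma)$.
\end{proposition}

\begin{proof}
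Fix $\xi\in\R$. Write $S=S_n(\theta)$ and $Z=e^{i\xi S}$, and consider the $C^1$ functions $\Phi(\theta)=\E Z$ and $V(\theta)=\E S^2$. If $H$ and $XH$ are integrable, then $\E[XH]=\E[H\circ u_1-H]=0$ by Fubini's theorem. Taking $H=GZ$ and $H=GS$, we obtain from \eqref{eq:key}
\[
\Phi'=i\xi\sqrt n\,\E[Z\,XG]=\xi^2\,\E[GWZ],\qquad V'=2\sqrt n\,\E[S\,XG]=-2\,\E[GW].
\]
With $R=GW-\E[GW]$, this gives
\[
\big(e^{\xi^2V/2}\,\Phi\big)'=\xi^2e^{\xi^2V/2}\,\E[RZ].
\]
By (a), $V$ and $\E[RZ]$ are bounded uniformly in $n$ and $\theta$. Moreover $e^{\xi^2V/2}\Phi=1$ at $\theta_0$. It therefore suffices to show that $\E[RZ]\to0$ for each fixed $\theta>\theta_0$, for then $\Phi(\theta_1)\to e^{-\xi^2\sigma/2}$ by dominated convergence.

The functions $R$ are uniformly integrable, by (a), (b) and Cauchy--Schwarz. For fixed $r$ we have $|Z|=1$ and $\|Z\circ u_r-Z\|_2\le|\xi r|\,\|W\|_2/\sqrt n\to0$. Hence
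\[
\E[RZ]=\E[(R\circ u_r)(Z\circ u_r)]=\E[(R\circ u_r)Z]+o(1).
\]
Averaging over $r=1,\dots,m$ and using (b), we get
\[
\limsup_{n\to\infty}|\E[RZ]|\le\lim_{n\to\infty}\E\Big|\frac1m\sum_{r=1}^mR\circ u_r\Big|=\E\Big|\frac1m\sum_{r=1}^mG_rW_r-\E[G_0W_0]\Big| .
\]
The right side tends to $0$ as $m\to\infty$, by the $L^1$ ergodic theorem.
\end{proof}

\subsection{Stretched functions}

Let $d\ge3$ and $k\ge2$. Write points of $\R^d=\R^{d_1}\times\dots\times\R^{d_k}$ as $x=(x^{(1)},\dots,x^{(k)})$, and let $x_j$ be the first coordinate of the block $x^{(j)}$. For Theorem \ref{th:main} one needs only $k=d$, in which case the $x_j$ are the usual coordinates. Let $\R^d_*$ be the set of points all of whose $d$ coordinates are nonzero. For $1\le j<k$ we define:
\begin{itemize}
\item the functions $z_j=x_j/x_k$ and $t_j=\log|z_j|$ on $\R^d_*$;
\item the diagonal matrix $a_j(s)\in\SL_d(\R)$ that multiplies $x^{(j)}$ by $e^s$ and then the whole vector by $e^{-sd_j/d}$; it adds $s$ to $t_j$ and fixes the other $t_i$;
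\item the shear $u_j(r):x_j\mapsto x_j+rx_k$, with generator $X_j=x_k\,\partial/\partial x_j$.
\end{itemize}
Fix $j$. Each $x\in\R^d_*$ is uniquely of the form $a_j(t)y$ with $t_j(y)=0$, and then $t=t_j(x)$. Since $a_j$ preserves Lebesgue measure, this measure has the form $dt\,d\nu(y)$ in the coordinates $(t,y)$. Thus the \emph{stretching}
\[
(P_jf)(t,y)=n^{-1/2}f(t/n,y)
\]
is a unitary operator on $L^2(\R^d)$, depending on $n$, and it preserves $C_c^\infty(\R^d_*)$.

If an invertible linear map commutes with $a_j$ and preserves $t_j$, then composition with it commutes with $P_j$. This applies to $a_i(s)$ and $u_i(r)$ for $i\ne j$. It also applies to the maps $x\mapsto px$ with $p\neq0$, and therefore
\[
\cR(P_jf,P_jg)=\cR(f,g).
\]

\begin{theorem}[CLT for stretched functions]\label{th:stretch}
For every $1\le j<k$ and every $f\in L^2(\R^d)$,
\[
\Theta P_1\cdots P_jf\ \Rightarrow\ \cN(\cR(f,f))\qquad\text{as }n\to\infty.
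\]
\end{theorem}

\begin{proof}
We use induction on $j$. Put $\Theta_n=\Theta P_1\cdots P_{j-1}$, so that $\Theta_n=\Theta$ if $j=1$, and drop the index $j$ from $z_j,t_j,a_j,u_j,X_j,P_j$. By the remarks above, $\E[\Theta_nf\,\Theta_ng]=\cR(f,g)$, and $\Theta_n$ commutes with composition by $a(s)$ and $u(r)$. In particular $X\Theta_nf=\Theta_nXf$ for $f\in C_c^\infty(\R^d_*)$. The operators $\Theta_nP$ are uniformly bounded and $\cR$ is continuous, so it is enough to treat a dense set of $f$.

\smallskip
\emph{Step 1: a dense set.} The vector fields $zX=x_j\,\partial/\partial x_j$ and $\partial_t$ are given by diagonal matrices, of traces $1$ and $0$, and both send the function $t$ to $1$. Their difference $\cE=zX-\partial_t$ therefore generates a diagonal flow $c(r)$ with $\det c(r)=e^r$ that acts only on the variable $y$. (When $k=d$, the map $c(r)$ is multiplication by $e^{r/d}$.) Since $Xz=1$,
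\begin{equation}\label{eq:div}
X(zh)=(1+\cE+\partial_t)h .
\end{equation}
The functions $(1+\cE)h$ with $h\in C_c^\infty(\R^d_*)$ are dense in $L^2(\R^d)$. Indeed, for $g\in C_c^\infty(\R^d_*)$,
\[
(1+\cE)\int_{-M}^0e^r\,g\circ c(r)\,dr=g-e^{-M}g\circ c(-M),
\]
and the last term has norm $e^{-M/2}\|g\|_2$. So we may assume that $f=(1+\cE)h$. Choose $A>1$ and a compact set $K$ such that $h$ is supported in $\{|t|\le A-1,\ y\in K\}$.

\smallskip
\emph{Step 2: the path.} Fix a smooth function $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define the $C^1$ path
\[
S_n(\theta)=\Theta_nX\big(z\,\chi(t+\theta n)\,Ph\big),\qquad -A\le\theta\le A.
\]
Then $S_n(-A)=0$, and \eqref{eq:div} gives
\[
S_n(A)=\Theta_nX(zPh)=\Theta_nP\big(f+n^{-1}\partial_th\big).
\]
Thus $\|S_n(A)-\Theta_nPf\|_2\to0$ and $\E S_n(A)^2\to\cR(f,f)$. It remains to check the other hypotheses of Proposition \ref{pr:crit}.

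Put $b=a(-\theta n)$ and $h_n(t,y)=h(t/n-\theta,y)$, and let
\[
\phi_n=z\,\chi'(t)\,h_n,\qquad \psi_n=X^2\big(z\,\chi(t)\,h_n\big).
\]
We have $(Ph)\circ b=n^{-1/2}h_n$, and the operator \eqref{eq:div} commutes with composition by $b$. Hence
\[
S_n'(\theta)\circ b=\sqrt n\,X\Theta_n\phi_n,\qquad X\big(S_n(\theta)\circ b\big)=\Theta_n\psi_n/\sqrt n .
\]
This is \eqref{eq:key} for the flow $u_r=b\,u(r)\,b^{-1}$ and the functions $G=(\Theta_n\phi_n)\circ b^{-1}$ and $W=(\Theta_n\psi_n)\circ b^{-1}$.

Now $|z|=e^t$, and
\[
\psi_n=z^{-1}(\cE+\partial_t)(1+\cE+\partial_t)\big(\chi(t)\,h(t/n-\theta,y)\big).
\]
So $\phi_n$ and $\psi_n$ are bounded, uniformly in $n$ and $\theta$, by a multiple of the square-integrable function $e^{-t}\one_{\{t\ge0,\ y\in K\}}$. This gives (a). For fixed $\theta$ they converge pointwise as $n\to\infty$, and hence in $L^2(\R^d)$, to some functions $\phi$ and $\psi$.

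\smallskip
\emph{Step 3: the limiting process.} Since $b$ preserves $\lambda_d$, and $\phi_n\to\phi$ and $\psi_n\to\psi$ in $L^2$, it suffices to verify (b) for the process
\begin{equation}\label{eq:process}
\big(\Theta_n(\phi\circ u(r)),\ \Theta_n(\psi\circ u(r))\big)_{r\in\Z}.
\end{equation}
If $j=1$, this process does not depend on $n$, and it is ergodic by the Howe--Moore theorem.

If $j>1$, apply the induction hypothesis to the finite linear combinations of the functions $\phi\circ u(r)$ and $\psi\circ u(r)$. By the Cram\'er--Wold theorem, \eqref{eq:process} converges to the centred stationary Gaussian process that has the same covariances as $((\Theta\phi)\circ u(r),(\Theta\psi)\circ u(r))_{r\in\Z}$. By the Howe--Moore theorem, these covariances tend to $0$ as the lag grows. The joint characteristic function of two finite blocks of the Gaussian process therefore factorizes as the blocks move apart. So this process is mixing, and in particular ergodic. Finally, $(\Theta_n\phi)^2$ is uniformly integrable by \eqref{eq:ui}.

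In both cases (b) holds, and Proposition \ref{pr:crit} completes the induction.
\end{proof}

\subsection{Proof of Theorems \ref{th:main} and \ref{th:spiral}}

The map $(L_1,\dots,L_k)$ is a positive multiple of a linear map of determinant $\pm1$, and such a map preserves $\lambda_d$. After rescaling $T$ and $I$, which does not change $\sigma_I$, we may assume that $L_i(x)=x^{(i)}$.

We use $t=(t_1,\dots,t_{k-1})$, $N$ and $\omega$ as coordinates on $\R^d_*$. For fixed $\omega$, the vector $(t,\log N)$ is an invertible affine function of $(\log\|x^{(i)}\|)_{i\le k}$, whose linear part does not depend on $\omega$. By polar coordinates in each block, Lebesgue measure is therefore a constant multiple of $dt\,dN\,d\omega$. Inverting the affine function gives
\[
\log\|x^{(i)}\|=\ell_i(t)+\beta_i(N,\omega),\qquad \sum_id_i\beta_i=\log N,
\]
where $(\ell_1,\dots,\ell_k)$ is a linear isomorphism of $\R^{k-1}$ onto the hyperplane $\sum_id_i\ell_i=0$. The operator $P_j$ acts only on the coordinate $t_j$. So with $n=\log T$,
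\[
\one_{\Omega_T(D)}=n^{(k-1)/2}P_1\cdots P_{k-1}f_n,
\]
where $f_n$ is the indicator function of the set
\[
\{N\in I,\ \ \omega\in D,\ \ \ell_i(t)<1-\beta_i(N,\omega)/n\ \text{ for all }i\}.
\]
Let $\Delta$ be the bounded simplex $\{t:\ell_i(t)<1\text{ for all }i\}$. For fixed $(N,\omega)\in I\times D$, the $t$-section of the above set converges in measure to $\Delta$. It is either empty or a translate of $(1-\frac{\log N}{dn})\Delta$, so its volume is $O((1+|\log N|)^{k-1})$, which is integrable over $I$. By dominated convergence, $f_n\to f:=\one_{\Delta\times I\times D}$ in $L^2(\R^d)$.

It follows that $\vol(\Omega_T(D))=n^{k-1}\|f_n\|_2^2$ with $\|f_n\|_2\to\|f\|_2>0$, and Theorem \ref{th:stretch} gives
\begin{equation}\label{eq:final}
\frac{|\Lambda\cap\Omega_T(D)|-\vol(\Omega_T(D))}{\vol(\Omega_T(D))^{1/2}}=\frac{\Theta P_1\cdots P_{k-1}f_n}{\|f_n\|_2}\ \Rightarrow\ \cN\Big(\frac{\cR(f,f)}{\|f\|_2^2}\Big).
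\end{equation}
The map $x\mapsto px$ sends $(t,N,\omega)$ to $(t,|p|^dN,\operatorname{sgn}(p)\,\omega)$. Hence
\[
\frac{\cR(f,f)}{\|f\|_2^2}=\sigma_I\Big(1+\frac{\vol(D\cap-D)}{\vol(D)}\Big).
\]
Theorem \ref{th:spiral} follows, since $\vol(\Omega_T(D))=\vol(D)\vol(\Omega_T(\bS))$. For Theorem \ref{th:main}, take $k=d$ and let $D\subset\{\pm1\}^d$ consist of the sign vectors with product $1$. Then $\Omega_T(D)=\Omega_T$. The set $-D$ equals $D$ if $d$ is even, and is disjoint from $D$ if $d$ is odd. So \eqref{eq:final} is the required statement. \qed

\section{The proof for Diophantine approximants}\label{sec:dioph}

Here $d\ge2$, and the probability space is the torus $\R^d/\Z^d$. For $y>0$ write $y^w=\diag(y^{w_1},\dots,y^{w_d})$, which has determinant $y$. Put
\[
\Lambda_x=\{(qx-p,q):\ (p,q)\in\Z^d\times\Z\},\qquad a_Q=\diag(Q^{w_1},\dots,Q^{w_d},Q^{-1}).
\]
We need one further result, again with no rate.

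\begin{itemize}
\item \emph{Kleinbock--Weiss} \cite[Theorem 2.2]{KW}; see also \cite[Theorem 1.2]{KM}. If $x$ is uniform on the torus, then the law of $a_Q\Lambda_x$ converges weakly to $\lambda_{d+1}$ as $Q\to\infty$.
\end{itemize}

Call $F:\R^d\to\R$ a \emph{product function} if $F(\eta)=\prod_iF^i(\eta_i)$, where each $F^i$ has compact support and bounded variation. Set
\[
F_q(x)=\sum_{p\in\Z^d}F\big(q^w(qx-p)\big),\qquad\text{so that}\quad \E F_q=\frac1q\int F .
\]
Then $N_T=\sum_{q<T}(\one_B)_q$ with $B=\prod_i(-c_i,c_i)$, and $\E N_T=C\log T+O(1)$.

\subsection{Estimating the variance}

The following computation, in the spirit of \cite{Sch1}, replaces Rogers' formula. For positive integers $m,m'$ put
\[
\Gamma_F(m,m')=\int_{\R^d}F(m\,m^w\eta)\,F(m'\,m'^{\,w}\eta)\,d\eta .
\]
By Cauchy--Schwarz, $|\Gamma_F(m,m')|\le(mm')^{-(d+1)/2}\|F\|_2^2$. As $d\ge2$, the sum $\cV(F)=\sum_{\gcd(m,m')=1}\Gamma_F(m,m')$ converges absolutely and is a bounded quadratic form on $L^2(\R^d)$.

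\begin{lemma}\label{le:cov}
Let $F$ be a product function. For $q=gm$ and $q'=gm'$ with $g=\gcd(q,q')$,
\[
\Cov(F_q,F_{q'})=g^{-1}\Gamma_F(m,m')+\eps(q,q'),\qquad\text{where }\ \sum_{q,q'}|\eps(q,q')|<\infty .
\]
\end{lemma}

\begin{proof}
Assume that $m'\le m$. Implied constants may depend on $F$. The expectation $\E[F_qF_{q'}]$ is a product of $d$ integrals $J_i$ over $\R/\Z$. In $J_i$, take $gx_i$ as the new variable and unfold. Pairs $(p_i,p_i')$ modulo $(m,m')\Z$ are parametrized by $l=p_im'-p_i'm\in\Z$, so
\[
J_i=\sum_{l\in\Z}K_i(l),\qquad K_i(s)=\int_\R F^i(q^{w_i}my)\,F^i\big(q'^{\,w_i}(m'y+s/m)\big)\,dy .
\]
Let $M_i=\int K_i$. A change of variables shows that
\[
\prod_iM_i=\E F_q\,\E F_{q'},\qquad \prod_iK_i(0)=g^{-1}\Gamma_F(m,m').
\]
Put $\alpha_i=(qq')^{-w_i}$ and $\beta_i=q^{-w_i}/m$. Then $M_i=O(\alpha_i)$. The supremum and the total variation of $K_i$ are $O(\beta_i)$, and $K_i$ is supported in $|s|\ll mq'^{\,-w_i}=\alpha_i/\beta_i$. Comparing the sum $J_i$ with the integral $M_i$, and then with its term $l=0$, we get
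\[
J_i-M_i=O(\beta_i),\qquad J_i-M_i=K_i(0)+O(\alpha_i).
\]
Now expand $\Cov(F_q,F_{q'})=\prod_i(M_i+(J_i-M_i))-\prod_iM_i$. Since $d\ge2$, we obtain
\[
|\eps(q,q')|\ll\sum_{\emptyset\ne U\subsetneq\{1,\dots,d\}}\ \prod_{i\in U}\beta_i\prod_{i\notin U}\alpha_i\ll\frac1{q\,m\,q'^{\,\delta}}=\frac1{g^{1+\delta}m^2m'^{\,\delta}},
\]
where $\delta=\min_iw_i\in(0,1)$. The sum of this bound over $m'\le m$ is $O((gm)^{-1-\delta})$, which is summable over $g$ and $m$.
\end{proof}

For finitely supported coefficients $(b_q)$, the lemma gives
\[
\Var\Big(\sum_qb_qF_q\Big)=\sum_{\gcd(m,m')=1}\Gamma_F(m,m')\sum_{g\ge1}\frac{b_{gm}b_{gm'}}g+\sum_{q,q'}b_qb_{q'}\eps(q,q').
\]
This has three consequences for a product function $F$. The first and third use dominated convergence.
\begin{itemize}
\item[(V1)] $\Var(\sum_{q<T}F_q)/\log T\to\cV(F)$ as $T\to\infty$.
\item[(V2)] $\|\sum_{Q/e<q\le Q}b_qF_q\|_2\ll_F\max_q|b_q|$, uniformly in $Q>0$.
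\item[(V3)] Let $\rho\in C_c(0,\infty)$, and let $\phi(\eta,y)=\rho(y)F(y^w\eta)$ for $y>0$ and $\phi=0$ otherwise. As $Q\to\infty$, the mean and variance of $\widehat\phi(a_Q\Lambda_x)=\sum_q\rho(q/Q)F_q(x)$ converge to those of $\widehat\phi$ on $\cL_{d+1}$.
\end{itemize}
In (V3) the mean is a Riemann sum for $\int\phi$, and the limit of the variance is
\[
\sum_{\gcd(m,m')=1}\Gamma_F(m,m')\int_0^\infty\rho(my)\rho(m'y)\,\frac{dy}y=\cR(\phi,\phi).
\]

\subsection{Proof of Theorem \ref{th:dioph}}

Let $n=\log T$. We have
\[
\cV(\one_B)=C\sum_{\gcd(m,m')=1}\max(m,m')^{-d-1}=C\Big(\frac{2\zeta(d)}{\zeta(d+1)}-1\Big),
\]
which is the claimed variance. Consider the functions
\[
H(\eta)=h(\eta_1)\prod_{i\ge2}\one_{(-c_i,c_i)}(\eta_i),\qquad F=\partial_1H,\qquad\text{with } h\in C_c^\infty(\R).
\]
The derivatives $h'$ are dense in $L^2(\R)$, so the product function $\one_B-F$ can be made arbitrarily small in $L^2$. By (V1) and the boundedness of $\cV$, it suffices to prove that $n^{-1/2}\sum_{q<T}F_q\Rightarrow\cN(\cV(F))$. Note that $\E F_q=0$.

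With $\chi$ as before, define
\[
S_n(\theta)=n^{-1/2}\sum_q\chi(\theta n-\log q)F_q,\qquad0\le\theta\le1 .
\]
Then $S_n(0)=0$. By (V2), $S_n(1)$ differs from $n^{-1/2}\sum_{q<T}F_q$ by $O(n^{-1/2})$ in $L^2$, so $\E S_n(1)^2\to\cV(F)$ by (V1).

Put $Q=e^{\theta n}$ and $\kappa=1+w_1$, and let $u_r$ be the translation of $x_1$ by $rQ^{-\kappa}$. Since $XH_q=(q/Q)^\kappa F_q$ and $XF_q=(q/Q)^\kappa(\partial_1F)_q$, the relations \eqref{eq:key} hold with
\[
G=\sum_q\chi'\Big(\log\frac Qq\Big)\Big(\frac qQ\Big)^{-\kappa}H_q,\qquad W=\sum_q\chi\Big(\log\frac Qq\Big)\Big(\frac qQ\Big)^{\kappa}(\partial_1F)_q .
\]
Condition (a) follows from (V2). For $W$, apply (V2) on each range $e^{-l-1}Q<q\le e^{-l}Q$, $l\ge0$, and sum a geometric series.

To check (b), fix $\theta>0$, so that $Q\to\infty$. Define functions on $\R^{d+1}$, vanishing for $y\le0$, by
\[
\phi(\eta,y)=\chi'(-\log y)\,y^{-\kappa}H(y^w\eta),\qquad\psi(\eta,y)=\chi(-\log y)\,y^{\kappa}(\partial_1F)(y^w\eta).
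\]
If $u(r)$ denotes the shear $\eta_1\mapsto\eta_1+ry$, then
\[
(G\circ u_r,W\circ u_r)(x)=(\widehat\phi,\widehat\psi)\big(u(r)\,a_Q\Lambda_x\big).
\]
The functions $\phi$ and $\psi\one_{\{y>\eps\}}$ are bounded, compactly supported and almost everywhere continuous. By Siegel's formula almost every lattice misses their discontinuities, so their Siegel transforms are $\lambda_{d+1}$-almost everywhere continuous. The remainder $\psi\one_{\{y\le\eps\}}$ contributes $O(\eps^\kappa)$ in $L^1$, both on $\cL_{d+1}$ and on the torus, uniformly in $Q$. On the torus this is because $\sum_{q\le\eps Q}(q/Q)^\kappa q^{-1}\le\eps^\kappa$.

The Kleinbock--Weiss theorem now shows that the finite-dimensional distributions of $(G\circ u_r,W\circ u_r)_{r\in\Z}$ converge to those of the process $(\widehat\phi\circ u(r),\widehat\psi\circ u(r))_{r\in\Z}$ on $\cL_{d+1}$. This process is ergodic by the Howe--Moore theorem. Finally, $G^2$ is uniformly integrable by (V3) and \eqref{eq:ui}. Proposition \ref{pr:crit} gives $S_n(1)\Rightarrow\cN(\cV(F))$, as required. \qed

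\begin{thebibliography}{99}

\bibitem{ADG} G. Aggarwal, S. Das and A. Ghosh, \emph{Effective multi-equidistribution for translates of unipotent flows and Central limit theorems in inhomogeneous Diophantine approximation}, arXiv:2605.00507.

\bibitem{AGT} J. S. Athreya, A. Ghosh and J. Tseng, \emph{Spiraling of approximations and spherical averages of Siegel transforms}, J. Lond. Math. Soc. 91 (2015).

\bibitem{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik, \emph{Quantitative multiple mixing}, J. Eur. Math. Soc. 22 (2020).

\bibitem{BG1} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems in the geometry of numbers}, arXiv:1706.09218.

\bibitem{BG2} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019); arXiv:1804.06084.

\bibitem{BG3} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, J. Anal. Math. 141 (2020).

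\bibitem{BG4} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for generic lattice point counting}, Selecta Math. 29 (2023); arXiv:2101.04931, under the title \emph{Counting in generic lattices and higher rank actions}.

\bibitem{Das} S. Das, \emph{Central limit theorems for lattice point counting on tessellated domains}, arXiv:2406.05429.

\bibitem{DFV} D. Dolgopyat, B. Fayad and I. Vinogradov, \emph{Central limit theorems for simultaneous Diophantine approximations}, J. \'Ec. polytech. Math. 4 (2017).

\bibitem{Go} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR 188 (1969).

\bibitem{HM} R. Howe and C. C. Moore, \emph{Asymptotic properties of unitary representations}, J. Funct. Anal. 32 (1979).

\bibitem{KM} D. Kleinbock and G. A. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, arXiv:math/0702433.

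\bibitem{KW} D. Kleinbock and B. Weiss, \emph{Dirichlet's theorem on Diophantine approximation and homogeneous flows}, J. Mod. Dyn. 2 (2008), 43--62.

\bibitem{LB} S. Le Borgne, \emph{Principes d'invariance pour les flots diagonaux sur $\SL(d,\R)/\SL(d,\Z)$}, Ann. Inst. H. Poincar\'e Probab. Statist. 38 (2002).

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Stein's method on Wiener chaos}, Probab. Theory Related Fields 145 (2009).

\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).

\bibitem{Sch1} W. M. Schmidt, \emph{A metrical theorem in diophantine approximation}, Canad. J. Math. 12 (1960).

\bibitem{Sch2} W. M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960).

\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).

\bibitem{Ti} A. N. Tikhomirov, \emph{On the convergence rate in the central limit theorem for weakly dependent random variables}, Theory Probab. Appl. 25 (1980).

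\bibitem{Vo} D. Voln\'y, \emph{A central limit theorem for fields of martingale differences}, C. R. Math. Acad. Sci. Paris 353 (2015); arXiv:1504.02439.

\end{thebibliography}

\end{document}
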